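\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\usepackage[round]{natbib}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{model}{Model}
\newtheorem{example}{Example}

\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\Var}{Var}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}

\title{A Short Proof of Change Point Localization in High-Dimensional
Vector Autoregressive Processes}
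\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Yu, Rinaldo and Willett (2019) estimate the change points of a sparse
vector autoregression by penalized partitioning, with a Lasso fit on each
interval. We give a short, self-contained proof of their localization theorem.
We show that, with high probability, all the Lasso fits vanish exactly outside
one small block of coordinates, however many change points their intervals
contain. What remains is a low-dimensional least squares problem, in which one
comparison with the true partition determines both the number and the locations
of the changes. The proof needs no restricted eigenvalue condition, no
population target for intervals that straddle a change, and no classification
of the estimated intervals. One correction is unavoidable: the theorem is false
for the loss as originally printed, which charges nothing for observations that
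are not fitted. We prove this, and we center the loss as in later work. The
model, assumptions, tuning parameters and probability bound are unchanged, and
our error bound is somewhat stronger.
\end{abstract}

\section{Introduction}\label{sec-intro}

Vector autoregressive (VAR) models describe how the coordinates of a time series
act on one another. When these interactions switch between regimes, a natural
way to find the switching times is to fit a sparse VAR model on every interval
and then choose the partition with the best penalized fit. The main result of
\citet[Theorem~1]{WYRW} asserts that this procedure finds the correct number $K$
of change points and locates them with error of order
\[
  K d_0^2 \log(n \vee p)/\kappa^2 .
\]
Here $n$ is the sample size, $p$ the dimension, $d_0$ the sparsity and $\kappa$
the smallest jump. Their proof takes more than a dozen lemmas. In this paper we
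derive the result from two short propositions and one standard Gaussian
deviation bound.

The statement needs a correction first. In \cite{WYRW}, each interval pays a
penalty $\gamma$ plus its residual sum of squares, except that the latter is
replaced by zero if it has fewer than $\gamma$ terms; see \eqref{eq-printed}
below. Taken literally, this rewards cutting the data into short pieces.

\begin{example}\label{ex-false}
Fix $p \geq 3$ and take lag $1$ and unit noise variance. Let the coefficient
matrix change once, at the midpoint, from $0$ to
$\mathrm{diag}(1/2, 0, \ldots, 0)$, and let $\gamma \asymp \log n$. For large
$n$ all the assumptions of the theorem hold. The partition into pieces of length
$\lceil \gamma \rceil$ (the last possibly shorter) has zero loss, so it costs at
most $n + \gamma$. In any partition into two intervals, one interval contains a
whole regime. Its loss is at least the least squares residual sum of that
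regime, which is $(1 + o_P(1))\,pn/2$ by the law of large numbers. Hence the
probability of returning exactly one change point tends to zero, whatever the
tuning constants.
\end{example}

The remedy is to subtract $\|X_t\|_2^2$ from each summand, as \cite{XWZY} do for
regression. A loss of zero then corresponds to predicting by zero. This is the
only change we make.

\subsection{Problem formulation}

\begin{definition}[Stable VAR process]
Let $A = (A[1], \ldots, A[L]) \in \R^{p \times pL}$ satisfy
$\det(\Id - \sum_{l=1}^L z^l A[l]) \neq 0$ for all complex $|z| \leq 1$. The
stable VAR($L$) process with coefficient $A$ is the stationary solution of
\[
  X_t = \sum_{l=1}^L A[l] X_{t-l} + \varepsilon_t, \qquad
  \varepsilon_t \stackrel{\mathrm{i.i.d.}}{\sim} \mathcal{N}_p(0, \sigma^2 \Id),
  \quad t \in \mathbb{Z}.
\]
It is centered and Gaussian, and $X_t$ is a linear function of
$\{\varepsilon_s\}_{s \leq t}$.
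\end{definition}

\begin{model}[\citealp{WYRW}]\label{model}
Let $1 = \eta_0 < \eta_1 < \cdots < \eta_K < \eta_{K+1} = n+1$, and write
$I_k = [\eta_k, \eta_{k+1})$ and $\Delta = \min_k |I_k|$. Suppose that
$1 \leq L < \Delta$. The pieces $\{X_t\}_{t \in I_k}$, $k = 0, \ldots, K$, are
taken from independent stable VAR($L$) processes with coefficients
$A_0, \ldots, A_K$.
\end{model}

The minimal jump size is $\kappa = \min_{1 \leq k \leq K}\|A_k - A_{k-1}\|_2$,
in the Frobenius norm. We take $K \geq 1$ so that it is defined;
Remark~\ref{rem-null} covers $K = 0$. The task is to estimate $K$ and
$\eta_1, \ldots, \eta_K$ from $X_1, \ldots, X_n$.

\subsection{Summary of main contributions}

First, we reduce the problem to low dimension at the outset. The hard part of
the original proof is to control the Lasso on an interval containing change
points. There this is done by constructing a population target for the interval,
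proving that the target is sparse and bounded, and establishing oracle
inequalities around it. We do not need to know what such a fit estimates. It is
enough to know where it vanishes (Proposition~\ref{prop-support}).

Second, we use the optimality of the estimated partition only once. The
resulting inequality \eqref{eq-key} excludes spurious change points, excludes
missed ones and gives the rate. It replaces the four cases and the separate
counting argument of the original proof. All lags $L$ are treated together.

Last, the shorter argument gives more. It bounds the sum of the localization
errors rather than their maximum, and it replaces $d_0^2 \log(n \vee p)$ by
$d_0\{d_0 + \log(n \vee p)\}$.

\subsection{Related work}

The proof in \cite{WYRW} sorts the estimated intervals according to whether they
contain zero, one, two or more change points. It deduces that
$K \leq \widehat K \leq 3K$, and then argues again to obtain $\widehat K = K$.
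This scheme appears in \cite{WYR} for univariate means, and it is also used by
\cite{RWWWY}, \cite{LWR} and \cite{SCB}. \citet[Lemma~1]{QWWZ} give a general
deterministic criterion for localization, with no factor $K$ in the rate. It too
is proved by case analysis, and to apply it one must compare the fitted loss
with that of the population minimizer on each interval. Other estimators for
piecewise VAR models are studied by \cite{SS} and \cite{CMEF}.

The tools we combine are known. Comparison with the true partition is classical
for least squares segmentation \citep{Yao, LavM}. For high-dimensional
regression with independent data, \cite{LB} prove an oracle inequality together
with a bound on the sum of the location errors. The passage from the squared
error of a piecewise constant fit to the location of its jumps is used by
\cite{LSRT}, and by \cite{WYRW} for their refinement step. The block of active
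coordinates is taken from \cite{WYRW}, where it contains the support of the
population target. To show that it contains the support of the Lasso itself, we
use the primal--dual witness method of \cite{Wai}, including the device of
conditioning on the active covariates. Our observation is that this works on
every interval without any regression model being valid there.
Lemma~\ref{lem-gauss} follows \cite{BM}.

\subsection{Notation}

Intervals are sets of consecutive integers. For a vector or matrix,
$\|\cdot\|_1$ and $\|\cdot\|_2$ are the entrywise norms and
$\langle\cdot,\cdot\rangle$ is the entrywise inner product. The operator norm is
$\|\cdot\|_{\op}$, and $M_U$ is the principal submatrix of $M$ indexed by $U$.
We set $X_t = 0$ for $t \leq 0$ and write
\[
  Z_t = (X_{t-1}^\top, \ldots, X_{t-L}^\top)^\top, \qquad
  W_t = (X_t^\top, Z_t^\top)^\top, \qquad N = n \vee p, \qquad
  \rho = d_0(d_0 + \log N).
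\]
Constants are positive and depend only on $L$ and on the bounds $\cM$, $\fm$ and
$C_\kappa$ in Assumption~\ref{assume}. The value of $C$ may change from one
occurrence to the next.

\section{Methods}\label{sec-methods}

For $I = [s, e]$, let $I^\circ = [s + L, e]$, which may be empty. The Lasso fit
on $I$ is any
\begin{equation}\label{eq-lasso}
  \widehat A_I \in \argmin_{B \in \R^{p \times pL}}
  \Big\{\sum_{t \in I^\circ}\|X_t - BZ_t\|_2^2
  + \lambda\sqrt{|I^\circ|}\,\|B\|_1\Big\}.
\end{equation}
The loss of $I$ is
\begin{equation}\label{eq-loss}
  \cL(I) = \begin{cases}
  \sum_{t \in I^\circ}\big(\|X_t - \widehat A_I Z_t\|_2^2 - \|X_t\|_2^2\big),
    & |I^\circ| \geq \gamma, \\
  0, & \text{otherwise}.
  \end{cases}
\end{equation}
Among all partitions $\cP$ of $[1, n]$ into intervals, choose
\begin{equation}\label{eq-dp}
  \widehat\cP \in \argmin_{\cP}\Big\{\sum_{I \in \cP}\cL(I) + \gamma|\cP|\Big\}.
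\end{equation}
The estimators $\widehat\eta_1 < \cdots < \widehat\eta_{\widehat K}$ are the
left endpoints, other than $1$, of the members of $\widehat\cP$. Dynamic
programming solves \eqref{eq-dp} with $O(n^2)$ evaluations of $\cL$. As in the
proofs of \cite{WYRW} and the remark after their Theorem~1, the dynamic
programming estimator means an arbitrary minimizer of \eqref{eq-dp}.

The loss printed in \cite{WYRW} is the uncentered version
\begin{equation}\label{eq-printed}
  \cL_0(I) = \mathbf{1}\{|I^\circ| \geq \gamma\}
  \sum_{t \in I^\circ}\|X_t - \widehat A_I Z_t\|_2^2 .
\end{equation}
Their treatment of intervals without change points takes this loss, evaluated at
the true coefficient, to be additive when an interval is split. This fails
because splitting removes summands, each of size about $p\sigma^2$.

\section{Consistency of the change point estimators}\label{sec-theory}

\subsection{Assumptions}

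The conditions are those of \cite{WYRW}.

\begin{assumption}\label{assume}
In Model~\ref{model}, the following hold.
\begin{itemize}
\item[\textbf{a.}] (Sparsity). All the matrices $A_k[l]$ vanish outside a common
set $S \subset \{1, \ldots, p\}^2$ with $|S| = d_0 \geq 1$.
\item[\textbf{b.}] (Spectral density). Let $\Sigma_k$ be the autocovariance
function of regime $k$, and let
$f_k(\theta) = (2\pi)^{-1}\sum_{j \in \mathbb{Z}}\Sigma_k(j)e^{-\imath j\theta}$.
For every $k$ and almost every $\theta$, the eigenvalues of $f_k(\theta)$ lie
between $\fm > 0$ and $\cM < \infty$.
\item[\textbf{c.}] (Signal-to-noise ratio). We have $0 < \kappa \leq C_\kappa$
for an absolute constant $C_\kappa$. For some $\xi \geq 0$ and a sufficiently
large constant $C_{\mathrm{SNR}}$,
\begin{equation}\label{eq-snr}
  \Delta\kappa^2 \geq C_{\mathrm{SNR}}\, d_0^2 K \log^{1+\xi} N.
\end{equation}
\end{itemize}
\end{assumption}

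\subsection{The consistency of the dynamic programming approach}

\begin{theorem}\label{thm-main}
There are constants $C_\lambda$, $C_\gamma$ and $C_\epsilon$ with the following
property. Under Model~\ref{model} and Assumption~\ref{assume}, let
\[
  \lambda = C_\lambda\sqrt{\log N} \quad \text{and} \quad
  \gamma = C_\gamma (K+1) d_0^2 \log N .
\]
Then, with probability at least $1 - 2N^{-1}$, every minimizer of \eqref{eq-dp}
satisfies
\begin{equation}\label{eq-main}
  \widehat K = K \quad \text{and} \quad
  \sum_{k=1}^K |\widehat\eta_k - \eta_k|
  \leq \frac{C_\epsilon K\rho}{2\kappa^2}
  \leq \frac{C_\epsilon K d_0^2 \log N}{\kappa^2}.
\end{equation}
More generally, for suitable constants $C_1$ and $C_2$, condition \eqref{eq-snr}
and the choice of $\gamma$ can be replaced by
\begin{equation}\label{eq-range}
  C_1 (K+1)\rho \leq \gamma \leq \Delta\kappa^2/C_2 .
\end{equation}
\end{theorem}

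Since $n \geq 2\Delta \geq 4$, we have $\log N \geq 1$ and
$\rho \leq 2d_0^2\log N$. The stated $\gamma$ therefore satisfies
\eqref{eq-range} when $C_\gamma \geq 2C_1$ and
$C_{\mathrm{SNR}} \geq 2C_\gamma C_2$. So it suffices to prove the general
statement.

The first assertion contains Theorem~1 of \cite{WYRW}, with the loss centered.
The next result shows that Example~\ref{ex-false} is typical: without centering,
the conclusion fails in every instance of sufficiently high dimension.

\begin{proposition}\label{prop-false}
Under the conditions of Theorem~\ref{thm-main}, suppose that
$(p - 2d_0)\sigma^2 > 8$ and that $\cL_0$ replaces $\cL$ in \eqref{eq-dp}. Then,
with probability at least $1 - 2N^{-1}$, no minimizer has $\widehat K = K$.
\end{proposition}

\section{Outline of the proofs}\label{sec-proof}

We state two propositions and deduce Theorem~\ref{thm-main} from them in full.
The propositions are proved in Appendix~\ref{app-props}.

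Call a coordinate \emph{active} if it is the row or column index of an element
of $S$. Let $T$ be the set of active coordinates, so that $|T| \leq 2d_0$, and
let
\[
  \cB = \{B \in \R^{p \times pL}:\ B[1], \ldots, B[L]
  \text{ vanish outside } T \times T\}.
\]
This subspace contains every $A_k$. Let $\cE$ be the event of
Lemma~\ref{lem-gauss}(b), on which certain sample covariances are close to their
means. It has probability at least $1 - N^{-1}$. Both propositions assume only
Model~\ref{model} and Assumption~\ref{assume}(\textbf{a}) and (\textbf{b}).

\begin{proposition}[Exact support]\label{prop-support}
Let $\lambda = C_\lambda\sqrt{\log N}$ with $C_\lambda$ large enough. With
probability at least $1 - 2N^{-1}$, the event $\cE$ holds and, for all intervals
$I$ with $|I^\circ| \geq \log N$, every solution of \eqref{eq-lasso} lies in
$\cB$.
\end{proposition}

For an interval $J$ inside a single regime $I_k$, define the excess loss
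\[
  G_J(B) = \sum_{t \in J}\big(\|X_t - BZ_t\|_2^2 - \|X_t - A_kZ_t\|_2^2\big).
\]

\begin{proposition}[Least squares in one regime]\label{prop-ls}
There is a constant $C_h \geq L$ such that, with $h = C_h(d_0 + \log N)$, the
following holds on $\cE$. For every $k$, every interval $J \subset I_k$ and
every $B \in \cB$,
\begin{equation}\label{eq-ls}
  G_J(B) \geq \fm\,(|J| - h)_+\|B - A_k\|_2^2 - C\rho .
\end{equation}
Moreover, $G_J(0) \leq C\rho$ if $|J| \leq h$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We work on the event of Proposition~\ref{prop-support}; the argument is
deterministic. Take $C_1$ and $C_2$ so large that \eqref{eq-range} and
$\kappa \leq C_\kappa$ give $\gamma \geq 2h$ and $\Delta \geq 2(\gamma + L)$.

A partition $\cP$ defines a fitted path $(B_t)_{t=1}^n$ in $\cB$. Put
$B_t = \widehat A_I$ if $t \in I^\circ$ for some $I \in \cP$ with
$|I^\circ| \geq \gamma$, and put $B_t = 0$ otherwise. Then
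$\sum_{I \in \cP}\cL(I) = \sum_{t=1}^n(\|X_t - B_tZ_t\|_2^2 - \|X_t\|_2^2)$. Up
to a term that does not depend on $\cP$, this equals
\[
  F(\cP) = \sum_{k=0}^K\sum_{t \in I_k}
  \big(\|X_t - B_tZ_t\|_2^2 - \|X_t - A_kZ_t\|_2^2\big).
\]
Comparing $\widehat\cP$ with $\cP^* = \{I_0, \ldots, I_K\}$ gives
\begin{equation}\label{eq-basic}
  F(\widehat\cP) \leq F(\cP^*) + \gamma(K - \widehat K).
\end{equation}

\medskip\noindent\textbf{Step 1: the true partition.}
The first $L$ times of $I_k$ contribute at most $C\rho$ to $F(\cP^*)$, by the
last assertion of Proposition~\ref{prop-ls}. The rest is $J = I_k^\circ$, and
$|J| \geq \gamma \geq 2h$. Write $g = G_J(\widehat A_{I_k})$ and
$u = \sqrt{|J|}\,\|\widehat A_{I_k} - A_k\|_2$. Since $A_k$ has at most $Ld_0$
nonzero entries, \eqref{eq-ls} and the definition \eqref{eq-lasso} give
\[
  \fm u^2/2 - C\rho \leq g
  \leq \lambda\sqrt{|J|}\,\big(\|A_k\|_1 - \|\widehat A_{I_k}\|_1\big)
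  \leq \lambda\sqrt{Ld_0}\,u \leq C\sqrt{\rho}\,u .
\]
Hence $u \leq C\sqrt\rho$ and $g \leq C\rho$. Summing over $k$,
\begin{equation}\label{eq-upper}
  F(\cP^*) \leq C(K+1)\rho .
\end{equation}

\medskip\noindent\textbf{Step 2: the estimated partition.}
Let $(B_t)$ be the path of $\widehat\cP$. It has at most $2\widehat K + 1$
jumps. For $k = 1, \ldots, K$, let
\[
  r_k = \min\big\{\lfloor\Delta/2\rfloor,\ |\widehat\eta_1 - \eta_k|,\ \ldots,\
  |\widehat\eta_{\widehat K} - \eta_k|\big\}.
\]
The windows $[\eta_k - r_k, \eta_k + r_k)$ are disjoint, and each lies in one
member of $\widehat\cP$. So, if $r_k > L$, the path takes the single value
$B_{\eta_k}$ on the two intervals
\[
  J_k^- = [\eta_k - r_k + L,\ \eta_k) \subset I_{k-1}
  \quad \text{and} \quad
  J_k^+ = [\eta_k,\ \eta_k + r_k - L) \subset I_k .
\]
Cut $[1, n]$ at the true change points, at the jumps of the path and at the ends
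of these intervals. This gives at most $3(K + \widehat K + 1)$ cells, among
which are the $J_k^\pm$. Each cell lies in one regime and the path is constant
on it, so \eqref{eq-ls} applies to every cell. The quadratic terms of $J_k^-$
and $J_k^+$ add up to
\[
  \fm(r_k - L - h)_+
  \big(\|B_{\eta_k} - A_{k-1}\|_2^2 + \|B_{\eta_k} - A_k\|_2^2\big)
  \geq \frac{\fm\kappa^2}{2}(r_k - L - h)_+ .
\]
The right-hand side is zero when $r_k \leq L$, and the quadratic terms of all
other cells are nonnegative. Since $\kappa^2(L + h) \leq C\rho$, summing over
the cells yields
\begin{equation}\label{eq-lower}
  F(\widehat\cP) \geq \frac{\fm\kappa^2}{2}\sum_{k=1}^K r_k
  - C(K + \widehat K + 1)\rho .
\end{equation}

\medskip\noindent\textbf{Step 3: conclusion.}
By \eqref{eq-basic}, \eqref{eq-upper} and \eqref{eq-lower},
\begin{equation}\label{eq-key}
  \frac{\fm\kappa^2}{2}\sum_{k=1}^K r_k
  \leq \gamma(K - \widehat K) + C_*(K + \widehat K + 1)\rho,
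\end{equation}
where $C_*$ does not depend on $C_1$ or $C_2$. Take $C_1 > 2C_*$ and
$C_2 > 12/\fm$.

The right-hand side of \eqref{eq-key} decreases in $\widehat K$ and is negative
at $\widehat K = K + 1$. Thus $\widehat K \leq K$, and the last term of
\eqref{eq-key} is at most $\gamma$.

Let $q$ be the number of indices with $r_k = \lfloor\Delta/2\rfloor$. Each of
the other $K - q$ change points has an estimator at distance less than
$\Delta/2$. These estimators are distinct, so $K - \widehat K \leq q$. As
$\lfloor\Delta/2\rfloor \geq \Delta/3$, inequality \eqref{eq-key} gives
\[
  q\,\fm\kappa^2\Delta/6 \leq (q + 1)\gamma .
\]
But $\fm\kappa^2\Delta/6 > 2\gamma$, so $q = 0$. Therefore $\widehat K = K$ and
$r_k = |\widehat\eta_k - \eta_k|$ for every $k$. Now \eqref{eq-key} gives
\eqref{eq-main} with $C_\epsilon = 12C_*/\fm$.
\end{proof}

\begin{remark}[Other repairs of the loss]
The appendices of \cite{WYRW} sum over all $t \in I$. Suppose that we do the
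same, taking $I^\circ = I$, and use the plain residual sum of squares as the
loss. Intervals shorter than $\gamma$ may be excluded, or fitted by the zero
matrix, or fitted by the Lasso with penalty level
$\lambda\sqrt{|I| \vee \log N}$. Theorem~\ref{thm-main} holds for all three
versions with the same proof. Indeed, the objective is again
$F(\cP) + \gamma|\cP|$ up to a constant, the only competitor used is $\cP^*$,
and the bounds in the proof of Proposition~\ref{prop-support} hold for every $J$
with $|J| \vee \log N$ in place of $|J|$.
\end{remark}

\begin{remark}[No change point]\label{rem-null}
If $K = 0$ and $\gamma \geq C_1\rho$, then $\widehat K = 0$ on the same event.
Either $n - L < \gamma$ and all losses vanish, or the derivation of
\eqref{eq-key} applies and gives $\widehat K \leq 0$.
\end{remark}

\section{Conclusions}

Once the loss is centered, the localization theorem of \cite{WYRW} follows from
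an exact support property of the Lasso and one comparison of partitions. The
support property rests on the independence of the active and inactive
coordinates, which the original proof also uses to make its population target
sparse. Correlated innovations would call for a further argument. We have not
revisited the group Lasso refinement in \cite{WYRW}, which is a separate
procedure.

\appendix
\section*{Appendix}

\section{Proofs of the propositions}\label{app-props}

\subsection{Proof of Proposition~\ref{prop-support}}

Since $A_k \in \cB$, in each regime an inactive coordinate equals its own noise,
and the active coordinates are driven by the active noise alone. Hence the
variables $X_t(j)$, $j \notin T$, $1 \leq t \leq n$, are i.i.d.\
$\mathcal{N}(0, \sigma^2)$ and independent of the whole path of the active
coordinates.

Fix $J = I^\circ$ with $|J| \geq \log N$. Put $\mu = \lambda\sqrt{|J|}$ and let
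$\Phi$ be the objective in \eqref{eq-lasso}. Let $\widetilde A$ be the minimizer
of $\Phi$ over $\cB$ with least Frobenius norm. It is a function of the active
coordinates only. Define
\[
  R_t = X_t - \widetilde A Z_t \quad \text{and} \quad
  \Xi = \sum_{t \in J}R_tZ_t^\top, \quad \text{so that} \quad
  \Xi[l](i, j) = \sum_{t \in J}R_t(i)X_{t-l}(j).
\]

\medskip\noindent\textbf{Step 1.} We show that
\begin{equation}\label{eq-dual}
  |\Xi[l](i, j)| \leq C\sqrt{|J|\log N} < \mu/2
  \quad \text{for all } l \text{ and all } (i, j) \notin T \times T .
\end{equation}
Here $C$ will not depend on $\lambda$, so the second inequality holds for large
$C_\lambda$.

If $i \notin T$, then $R_t(i) = X_t(i)$ is independent of $Z_t$. So
$\Xi[l](i, j)$ is an entry of $\sum_{t \in J}W_tW_t^\top$ with mean zero, and on
$\cE$ the bound follows from \eqref{eq-dev} with $|U| = 2$.

If $i \in T$ and $j \notin T$, condition on the active coordinates. This fixes
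every $R_t(i)$, and $\Xi[l](i, j)$ becomes a centered Gaussian variable with
variance at most $\sigma^2\sum_{t \in J}R_t(i)^2$. Thus, outside an event of
probability at most $2N^{-8}$,
\[
  \Xi[l](i, j)^2 \leq 16\sigma^2\log N\sum_{t \in J}R_t(i)^2
  \leq 16\sigma^2\log N\sum_{t \in J}X_t(i)^2 .
\]
The second inequality holds because setting row $i$ of $\widetilde A$ to zero
cannot decrease $\Phi$. On $\cE$, the right-hand side is at most $C|J|\log N$,
by Lemma~\ref{lem-gauss}(a) and \eqref{eq-dev} with $|U| = 1$.

There are at most $N^5$ choices of $(J, i, j, l)$. Hence $\cE$ and
\eqref{eq-dual} for all $J$ hold together with probability at least
$1 - N^{-1} - 2N^{-3} \geq 1 - 2N^{-1}$.

\medskip\noindent\textbf{Step 2.} Write any $B$ as $B' + B''$ with $B' \in \cB$
and $B'' \in \cB^\perp$. The sum of squares in $\Phi$ is convex and has gradient
$-2\Xi$ at $\widetilde A$. Therefore
\[
  \Phi(B) - \Phi(\widetilde A) \geq
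  \big\{\mu\|B'\|_1 - \mu\|\widetilde A\|_1
  - 2\langle\Xi, B' - \widetilde A\rangle\big\}
  + \big\{\mu\|B''\|_1 - 2\langle\Xi, B''\rangle\big\}.
\]
The first bracket is nonnegative by the first-order optimality of $\widetilde A$
in $\cB$. By \eqref{eq-dual}, the second is positive unless $B'' = 0$. So every
minimizer of $\Phi$ lies in $\cB$. \qed

\subsection{Proof of Proposition~\ref{prop-ls}}

Since $B$ and $A_k$ lie in $\cB$, the inactive coordinates cancel from $G_J(B)$.
We delete them from all vectors and matrices in this proof. Put
$x = d_0 + \log N$, so that $\rho = d_0x$. By \eqref{eq-dev} with $U = U_T$, the
matrix $\Gamma = \sum_{t \in J}W_tW_t^\top$ satisfies
\begin{equation}\label{eq-gram}
  \|\Gamma - \E\Gamma\|_{\op} \leq C\big(\sqrt{|J|x} + x\big).
\end{equation}
Let $\widetilde\varepsilon_t = X_t - A_kZ_t = (\Id, -A_k)W_t$. By
Lemma~\ref{lem-gauss}(a), both $(\Id, -A_k)$ and $\E W_tW_t^\top$ have operator
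norm at most $C$.

\medskip\noindent\textbf{Case 1: $|J| > h$.} For $t > L$,
Lemma~\ref{lem-gauss}(a) gives $\E Z_tZ_t^\top \succeq 2\pi\fm\,\Id$. By
\eqref{eq-gram}, the smallest eigenvalue of $\sum_{t \in J}Z_tZ_t^\top$ is
therefore at least
\[
  2\pi\fm(|J| - L) - C\sqrt{|J|x} \geq 2\fm|J|,
\]
provided that $C_h$ is large enough. This fixes $C_h$.

Apart from the first $L$ times of $I_k$, we have
$\widetilde\varepsilon_t = \varepsilon_t$, which is independent of $Z_t$. So
$H = \sum_{t \in J}\widetilde\varepsilon_tZ_t^\top$ has
$\|\E H\|_{\op} \leq CL$, and \eqref{eq-gram} gives
$\|H\|_{\op} \leq C\sqrt{|J|x}$. As $H$ has at most $2d_0$ rows,
$\|H\|_2^2 \leq C|J|\rho$. With $D = B - A_k$, we obtain
\[
  G_J(B) = \sum_{t \in J}\|DZ_t\|_2^2 - 2\langle H, D\rangle
  \geq \fm|J|\,\|D\|_2^2 - \frac{\|H\|_2^2}{\fm|J|}
  \geq \fm|J|\,\|D\|_2^2 - C\rho .
\]

\medskip\noindent\textbf{Case 2: $|J| \leq h$.} Now \eqref{eq-gram} gives
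$\|\Gamma\|_{\op} \leq Cx$. Since $\Gamma$ has at most $2(L+1)d_0$ rows,
$\sum_{t \in J}\|W_t\|_2^2 = \operatorname{tr}\Gamma \leq C\rho$. Consequently
$G_J(B) \geq -\sum_{t \in J}\|\widetilde\varepsilon_t\|_2^2 \geq -C\rho$ and
$G_J(0) \leq \sum_{t \in J}\|X_t\|_2^2 \leq C\rho$. \qed

\subsection{Proof of Proposition~\ref{prop-false}}

This result is not used for Theorem~\ref{thm-main}. Work on the event of
Proposition~\ref{prop-support}. If $|I^\circ| \geq \gamma$ and $j \notin T$,
then row $j$ of $\widehat A_I$ is zero, so coordinate $j$ contributes
$\sum_{t \in I^\circ}X_t(j)^2$ to $\cL_0(I)$. For large $C_1$ this is at least
$\sigma^2|I^\circ|/2$, by \eqref{eq-dev} and
$\sigma^2 = \Var X_t(j) \geq 2\pi\fm$.

A partition into $K + 1$ intervals leaves at most
$(K+1)(\gamma + L) \leq (K+1)\Delta/2 \leq n/2$ times unfitted. It therefore
costs at least $(p - 2d_0)\sigma^2n/4 > 2n$. The partition into pieces of length
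$\lceil\gamma\rceil$ costs at most $n + \gamma \leq 2n$. \qed

\section{A technical lemma}

We use two published facts.
\begin{itemize}
\item If $Y \sim \mathcal{N}_d(0, Q)$ and $\|Q\|_{\op} \leq \nu$, then for every
$y > 0$,
\begin{equation}\label{eq-lm}
  \mathbb{P}\Big\{\big|\|Y\|_2^2 - \E\|Y\|_2^2\big|
  > 2\nu(\sqrt{dy} + y)\Big\} \leq 2e^{-y}.
\end{equation}
This is Lemma~1 of \cite{LauM}, applied to the eigenvalues of $Q$.
\item The unit sphere of $\R^d$ has a subset $V$ with $|V| \leq 9^d$ such that
$\|M\|_{\op} \leq 2\max_{v \in V}|v^\top Mv|$ for every symmetric $M$
\citep[Lemmas~5.2 and 5.4]{Ver}.
\end{itemize}
Let $U_T$ index the $(L+1)|T|$ entries $X_{t-l}(j)$, $0 \leq l \leq L$,
$j \in T$, of $W_t$.

\begin{lemma}\label{lem-gauss}
Assume Model~\ref{model} and Assumption~\ref{assume}(\textbf{a}) and
(\textbf{b}).
\begin{itemize}
\item[(a)] The covariance matrix of $(X_1^\top, \ldots, X_n^\top)^\top$ has all
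its eigenvalues between $2\pi\fm$ and $2\pi\cM$. Moreover,
$\sigma^2 \leq 2\pi\cM$ and $\|A_k\|_{\op}^2 \leq \cM/\fm$ for every $k$.
\item[(b)] The following event $\cE$ has probability at least $1 - N^{-1}$. For
every interval $J \subset [1, n]$ and every index set $U$ with
$|U| \in \{1, 2\}$ or $U = U_T$,
\begin{equation}\label{eq-dev}
  \Big\|\sum_{t \in J}\big(W_tW_t^\top - \E W_tW_t^\top\big)_U\Big\|_{\op}
  \leq C\Big\{\sqrt{|J|(|U| + \log N)} + |U| + \log N\Big\}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) For vectors $a_t \in \R^p$, put
$a(\theta) = \sum_{t \in I_k}a_te^{-\imath t\theta}$. Then
\[
  \Var\Big(\sum_{t \in I_k}a_t^\top X_t\Big)
  = \int_{-\pi}^{\pi}a(\theta)^*f_k(\theta)a(\theta)\,d\theta
  \quad \text{and} \quad
  \int_{-\pi}^{\pi}\|a(\theta)\|_2^2\,d\theta
  = 2\pi\sum_{t \in I_k}\|a_t\|_2^2 .
\]
Variances add over the independent regimes, which proves the first claim. For
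$t = \eta_k + L$ we have $X_t = A_kZ_t + \varepsilon_t$ with independent
summands. So every unit vector $v$ satisfies
\[
  2\pi\cM \geq \Var(v^\top X_t) \geq 2\pi\fm\|A_k^\top v\|_2^2 + \sigma^2,
\]
which proves the other two claims.

(b) Let $v = (v_0^\top, \ldots, v_L^\top)^\top$ be a unit vector, with blocks
$v_l \in \R^p$. For any $b \in \R^J$, the Cauchy--Schwarz inequality and (a)
give
\[
  \Var\Big(\sum_{t \in J}b_t\,v^\top W_t\Big)
  \leq (L+1)\sum_{l=0}^L\Var\Big(\sum_{t \in J}b_t\,v_l^\top X_{t-l}\Big)
  \leq 2\pi\cM(L+1)\|b\|_2^2 .
\]
Thus \eqref{eq-lm} applies to $Y = (v^\top W_t)_{t \in J}$ with
$\nu = 2\pi\cM(L+1)$. Take $y = |U|\log 9 + 8\log N$, and a union bound over the
set $V$ for the unit sphere of $\R^U$. For each pair $(J, U)$, the bound
\eqref{eq-dev} then fails with probability at most $2N^{-8}$. There are at most
$N^2$ intervals $J$ and, as $p(L+1) \leq N^2$, at most $N^4$ sets $U$. The total
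probability of failure is at most $2N^{-2} \leq N^{-1}$.
\end{proof}

\end{document}
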